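\documentclass[draftcls,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{definition}{\textbf{Definition}}

\newcommand{\gn}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sspan}[1]{\langle #1\rangle}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}[1]{\mathbb{P}[#1]}

\title{On the Capacity of Non-Coherent Network Coding:\\ A Short Proof and Two Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the channel $Y=GX$ over a finite field, with $G$ uniformly random and unknown, which Jafari Siavoshani, Mohajer, Fragouli and Diggavi proposed as a model of non-coherent network coding. Their main results give its capacity and its optimal input distribution for large fields. We obtain the capacity in one paragraph, from Fano's inequality, and the input distribution from the fact that the probability of an output matrix is monotone in its rank. Both original statements turn out to have exceptions. For short packets of odd length the capacity is one bit larger than stated, and for some intermediate packet lengths one more input rank is active. We identify the exceptions exactly and prove the correct statements for all channel parameters.
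\end{abstract}

\centerline{\textbf{Keywords}}
Network coding, non-coherent communication, subspace coding, channel capacity, optimal input distribution.

\section{Introduction}

With randomized network coding \cite{Ho}, a receiver collects random linear combinations of the source packets. If the coefficients are unknown, what survives is the subspace that the packets span, and Koetter and Kschischang \cite{KK} proposed to carry the message in this subspace. Jafari Siavoshani, Mohajer, Fragouli and Diggavi \cite{JMFD} studied the limits of this approach when the transfer matrix is uniformly distributed. Their main results answer two questions for large fields: {\sf (i)} what is the capacity \cite[Theorem~2]{JMFD}, and {\sf (ii)} which subspace dimensions achieve it, and with what probabilities \cite[Theorem~3]{JMFD}?

In this work we give shorter answers to both questions. For {\sf (i)}, the proof in \cite{JMFD}, credited there to a reviewer, compares four channels by data processing, quotes the capacity of one of them from \cite{SKK}, and evaluates a constant-dimension input. We keep its observation that the transmitted subspace usually arrives intact, but we use \emph{all} receivable subspaces with equal probability. Both bounds then come from the size of one alphabet, and no other channel is needed.

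For {\sf (ii)}, the proof in \cite{JMFD} computes and differentiates the mutual information, finds the dominant term of the derivative by a case analysis on the decay of the unknown probabilities, and solves a triangular system by induction in two cases. We also use the Kuhn--Tucker conditions and a triangular system. However, one monotonicity inequality replaces the computation and the case analysis, and the solution can then be read off in a few lines.

Both theorems of \cite{JMFD} are false for some parameters, as two small examples in \S\ref{sec:results} show. We prove each theorem wherever it is true, and the correct statement everywhere else. The exceptions to {\sf (ii)} lie in a range of packet lengths where the leading terms of the optimality conditions cancel. Resolving this cancellation takes a further argument (\S\ref{sec:critical}), which has no counterpart in \cite{JMFD} and is not needed for anything else.

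Silva, Kschischang and K\"otter \cite{SKK} showed that, for a uniform \emph{invertible} transfer matrix, the capacity is the logarithm of the number of available subspaces. This is the quantity that appears in our Theorem~\ref{thm:cap}. N\'obrega, Silva and Uch\^oa-Filho \cite{NSU} and Yang \emph{et al.} \cite{Yang} treated more general transfer matrices and reduced the capacity problem to symmetric inputs; the averaging step in \S\ref{sec:general} is the one in \cite{Yang}. Blackburn and Claridge \cite{BC} found the large-field capacity of a related channel with additive errors. The limits in \cite{SKK,NSU,BC} are taken in $q$-ary units, in which a single bit is invisible. We know of no earlier record of the two corrections.

We set up the model in \S\ref{sec:model}, state the results in \S\ref{sec:results}, prove them in \S\ref{sec:proofs}, and conclude in \S\ref{sec:conclusion}. Three elementary lemmas are proved in the Appendix. No result of \cite{JMFD} is assumed.

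\section{Channel Model and Notation}\label{sec:model}

\subsection{Notation}

The positive integers $m,n,T$ are fixed. Asymptotic notation refers to $q\to\infty$, with constants that depend only on $m,n,T$. We write $\log$ for $\log_2$, $\sspan{x}$ for the row space of a matrix $x$, and $\sqsubseteq$ for inclusion of subspaces. The number of $r$-dimensional subspaces of $\Fq^N$ is
\begin{equation}\label{eq:gauss}
\gn{N}{r}=\prod_{i=1}^{r}\frac{q^{N-r+i}-1}{q^i-1}=q^{r(N-r)}\bigl(1+O(1/q)\bigr),\qquad 0\le r\le N.
\end{equation}
For $0\le N<r$ the product equals zero. Throughout,
\[
h\triangleq\min[m,n,T],\qquad S\triangleq\sum_{d=0}^{h}\gn{T}{d},\qquad \epsilon\triangleq\frac1{q-1}.
\]

\subsection{Preliminary Lemmas}

Let $R_k$ be the rank of a uniformly random $n\times k$ matrix over $\Fq$.

\begin{lemma}\label{lem:rank}
For $0\le d\le k\le n$ we have (a) $\Prob{R_k<k}\le\epsilon$, and (b) $\Prob{R_k=d}=O(q^{-(k-d)(n-d)})$.
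\end{lemma}

We also use the textbook optimality conditions for a discrete memoryless channel.

\begin{lemma}[{Kuhn--Tucker conditions \cite[Theorem~4.5.1]{Gal}}]\label{lem:KT}
If $P_X$ achieves the capacity $C$ and induces the output distribution $P_Y$, then $D(P_{Y|X=x}\|P_Y)\le C$ for every input $x$, with equality if $P_X(x)>0$.
\end{lemma}

\subsection{The Channel Model}

\begin{definition}[Non-coherent matrix channel \cite{JMFD}]
The input is $X\in\Fq^{m\times T}$ and the output is $Y=GX\in\Fq^{n\times T}$. The matrix $G$ is uniform on $\Fq^{n\times m}$, independent of $X$, and drawn afresh at each use. The capacity is $C=\max_{P_X}I(X;Y)$.
\end{definition}

Thus $m$ packets of length $T$ are sent and $n$ are received. Given $X=x$, the rows of $Y$ are independent and uniform in $\sspan{x}$, so
\begin{equation}\label{eq:law}
P_{Y|X}(y|x)=\begin{cases}q^{-n\dim\sspan{x}}&\sspan{y}\sqsubseteq\sspan{x},\\0&\text{otherwise.}\end{cases}
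\end{equation}
If $x$ has rank $k$, then writing the rows of $Y$ in a basis of $\sspan{x}$ shows that the rank of $Y$ is distributed as $R_k$. For a given input distribution, we put $\alpha_k\triangleq\Prob{\mathrm{rank}(X)=k}$ and call the rank $k$ \emph{active} if $\alpha_k>0$.

\section{Main Results}\label{sec:results}

\subsection{The Capacity}

\begin{theorem}\label{thm:cap}
For every $q$,
\begin{equation}\label{eq:bounds}
\log S-\epsilon\log\frac{eS}{\epsilon}\le C\le\log S .
\end{equation}
Consequently, with $i^*=\min[m,n,\lfloor T/2\rfloor]$,
\begin{equation}\label{eq:cap}
C=i^*(T-i^*)\log q+b+O\Bigl(\frac{\log q}{q}\Bigr),
\end{equation}
where $b=1$ if $T$ is odd and $T<2\min[m,n]$, and $b=0$ otherwise.
\end{theorem}

For $b=0$ this is \cite[Theorem~2]{JMFD}, with a rate of convergence. That theorem omits the term $b$, which is needed. For example, when $m=n=T=1$ it asserts that $C\to0$. But the inputs $0$ and $1$ can then be told apart with error probability at most $1/q$, and $C\to1$.

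\subsection{The Optimal Input Distribution}

Let $\kappa\triangleq\min[(T-n)^+,h]$. We call the parameters \emph{critical} if $n<T\le n+h$. For critical parameters, let $t\triangleq h+n-T+1\ge1$ and
\begin{equation}\label{eq:Delta}
\Delta\triangleq q^{-t(t+1)/2}\times\begin{cases}(-1)^t&m<n,\\ (n\ln q)^t/t!&m\ge n.\end{cases}
\end{equation}
We call critical parameters \emph{exceptional} if $\Delta>0$, that is, if $m\ge n$ or $m+n-T$ is odd.

\begin{theorem}\label{thm:dist}
For every $q$, some optimal input is uniform on the matrices of each rank. There is a finite $q_0$ such that, for $q>q_0$, every optimal input satisfies
\begin{equation}\label{eq:alpha}
\alpha_k=2^{-C}q^{k(T-k)}(1+o(1)),\qquad \kappa\le k\le h.
\end{equation}
If the parameters are not exceptional, no other rank is active. If they are exceptional, exactly one other rank is active, namely $k=\kappa-1$, and it has $\alpha_k=2^{-C}q^{k(T-k)}\Delta\,(1+o(1))$.
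\end{theorem}

For non-exceptional parameters this is \cite[Theorem~3]{JMFD}. The uniformity clause there must be read as an existence statement, since by \eqref{eq:law} only the row space of the input matters.

For exceptional parameters, \cite[Theorem~3]{JMFD} misses the rank $\kappa-1$. For example, when $m=n=1$ and $T=2$ it asserts that only rank one is active. With such an input, $Y=0$ has probability $1/q$ whatever is sent, and the best rate is $(1-1/q)\log(q+1)$. The input $x=0$ has divergence $\log q$. This exceeds that rate because $q^q>(q+1)^{q-1}$, which contradicts Lemma~\ref{lem:KT}.

Table~\ref{tab} lists the resulting choice of subspace dimensions. For long packets only one dimension remains, and we recover the exact capacity formula of \cite[Theorem~4]{JMFD}.

\begin{table}[ht]
\caption{Active ranks for large $q$.}\label{tab}
\centering
\begin{tabular}{|l|c|}\hline
Parameters & Active ranks\\\hline
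$T\le n$ & $0,\dots,h$\\
$n<T\le n+h$, not exceptional & $T-n,\dots,h$\\
$n<T\le n+h$, exceptional & $T-n-1,\dots,h$\\
$T>n+h$ & $h$\\\hline
\end{tabular}
\end{table}

\begin{corollary}\label{cor}
If $T>n+h$ and $q>q_0$, then $C=\E\log\bigl(\gn{T}{R_h}\big/\gn{h}{R_h}\bigr)$.
\end{corollary}

\section{The Channel Capacity: Proofs}\label{sec:proofs}

\subsection{Upper and Lower Bounds: Proof of Theorem~\ref{thm:cap}}\label{sec:cap}

By \eqref{eq:law}, $Y$ depends on $X$ only through $\sspan{X}$. Moreover, given $X$ and $\sspan{Y}$, the matrix $Y$ is uniform among those with that row space. Hence $I(X;Y)=I(\sspan{X};\sspan{Y})$. Since $\sspan{Y}$ has dimension at most $h$, it takes at most $S$ values, and so $C\le\log S$. Now let $\sspan{X}$ be uniform on these $S$ subspaces. By Lemma~\ref{lem:rank}(a), $p_e\triangleq\Prob{\sspan{Y}\ne\sspan{X}}\le\epsilon$. Fano's inequality, with the binary entropy bounded by $p_e\log(e/p_e)$, gives
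\[
C\ge\log S-H(\sspan{X}\,|\,\sspan{Y})\ge\log S-p_e\log\frac{eS}{p_e}\ge\log S-\epsilon\log\frac{eS}{\epsilon}.
\]
This is \eqref{eq:bounds}. Finally, on $\{0,\dots,h\}$ the function $d(T-d)$ is maximized at $i^*$, and also at $i^*+1$ exactly when $b=1$. So \eqref{eq:gauss} gives $S=2^bq^{i^*(T-i^*)}(1+O(1/q))$, and \eqref{eq:cap} follows.\hfill$\blacksquare$

\subsection{The Optimal Input: A Monotonicity Argument}\label{sec:general}

We turn to Theorem~\ref{thm:dist}. Replacing $X$ by $\mathbf{A}X\mathbf{B}$, with $\mathbf{A},\mathbf{B}$ fixed and invertible, preserves $I(X;Y)$, since $G\mathbf{A}$ is again uniform. By concavity of mutual information, averaging an optimal input over all $\mathbf{A},\mathbf{B}$ keeps it optimal. The average is uniform on each rank and has the same $\alpha_k$. This proves the first claim and lets us assume such an input from now on.

An output $y$ of rank $d\le h$ then has a probability that depends only on $d$:
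\begin{equation}\label{eq:f}
f(d)=\sum_{\pi\sqsupseteq\sspan{y}}\Prob{\sspan{X}=\pi}\,q^{-n\dim\pi}.
\end{equation}
Enlarging $\sspan{y}$ only removes terms from this sum, so \emph{$f$ is non-increasing}. With $L_k\triangleq C+nk\log q$, Lemma~\ref{lem:KT} and \eqref{eq:law} say that
\begin{equation}\label{eq:KT}
\E\log\frac1{f(R_k)}\le L_k,\qquad\text{with equality if $k$ is active},
\end{equation}
for $0\le k\le\min[m,T]$. Define $F(d)\triangleq2^{L_d}f(d)$.

\begin{lemma}\label{lem:key}
For $k\le h$ we have $F(k)\ge1-o(1)$, and $F(k)\le1$ if $k$ is active. For large $q$, no rank above $h$ is active.
\end{lemma}

\begin{IEEEproof}
For $k\le h$ we have $f(k)\le f(R_k)\le1$, and $R_k=k$ with probability at least $1-\epsilon$. Therefore
\[
(1-\epsilon)\log\frac1{f(k)}\le\E\log\frac1{f(R_k)}\le\log\frac1{f(k)}.
\]
With \eqref{eq:KT}, the right inequality gives $F(k)\le1$ for active $k$. The left one gives $\log F(k)\ge-\epsilon L_k/(1-\epsilon)$, which tends to zero because $L_k\le2nT\log q$.

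An input rank $k>h$ can occur only if $h=n$. If it were active, then
\[
L_n+n\log q\le L_k=\E\log\frac1{f(R_k)}\le\log\frac1{f(n)}\le L_n+o(1),
\]
which is false for large $q$.
\end{IEEEproof}

\subsection{Solution for Large Fields}\label{sec:large}

Put $a\triangleq T-n$ and $w_k\triangleq2^C\alpha_k/\gn{T}{k}$, so that \eqref{eq:alpha} says $w_k\to1$. A $d$-dimensional subspace lies in $\gn{T-d}{T-k}$ subspaces of dimension $k$. Hence \eqref{eq:f} and \eqref{eq:gauss} give
\begin{equation}\label{eq:tri}
F(d)=w_d+\sum_{k=d+1}^{h}M_{dk}w_k,\qquad M_{dk}\triangleq\gn{T-d}{T-k}q^{-n(k-d)}=q^{(k-d)(a-k)}(1+o(1)).
\end{equation}
An active rank $k$ has $w_k\le F(k)\le1$, so $w_k\le1$ for all $k$.

If $\kappa\le d\le h$, every $k$ in the sum exceeds $a$, so the sum is $O(1/q)$. Then $F(d)\ge1-o(1)$ forces $w_d\to1$. This proves \eqref{eq:alpha}.

It remains to consider $d<\kappa$. If $T\le n$, there is no such $d$. If $T>n+h$, then $F(d)\ge M_{dh}w_h\ge(1-o(1))q>1$, so $d$ is not active. This proves Theorem~\ref{thm:dist} for all non-critical parameters.

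For critical parameters we have $\kappa=a$ and $M_{da}w_a\to1$. So an active rank $d<a$ has $w_d\le1-M_{da}w_a=o(1)$. The only question left is which of these vanishing weights are exactly zero. We answer it in \S\ref{sec:critical}.

\begin{IEEEproof}[Proof of Corollary~\ref{cor}]
Only the rank $h$ is active. By double counting, $\sspan{X}$ contains a given $d$-dimensional subspace with probability $\gn{h}{d}/\gn{T}{d}$, so $f(d)=q^{-nh}\gn{h}{d}/\gn{T}{d}$. Substitute this into the equality \eqref{eq:KT} for $k=h$.
\end{IEEEproof}

\subsection{Solution in the Critical Range}\label{sec:critical}

Here $1\le a\le h=\min[m,n]<T$ and $t=h-a+1$. In this range \cite[\S IV-D]{JMFD} asserts that the Kuhn--Tucker inequalities for $d<a$ are strict. Since $M_{da}w_a\to1$, their two sides in fact agree to leading order. We show that the difference is a polynomial interpolation error, asymptotic to $\Delta$.

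\noindent\textbf{Step 1: Rewriting the conditions.}
In the spirit of Muroga's method \cite{Mur}, we first express everything in \eqref{eq:KT} as the expectation of one function of $R_k$.

\begin{lemma}\label{lem:u}
Let $u(d)\triangleq\sum_{i=0}^{d-1}(q^{n-i}-1)^{-1}$. Then $\E[k-R_k]=\E\,u(R_k)$ for $0\le k\le n$.
\end{lemma}

Put $\lambda\triangleq n\ln q$ and $s(d)\triangleq\ln F(d)+\lambda u(d)$. Condition \eqref{eq:KT} is the same as $\E[\ln F(R_k)+\lambda(k-R_k)]\ge0$. So, for $k\le h$,
\begin{equation}\label{eq:KTs}
\E\,s(R_k)\ge0,\qquad\text{with equality if $k$ is active}.
\end{equation}
The ranks $a,\dots,h$ are active, and $\lambda u(d)=o(1)$ for $d\le h$. By Lemma~\ref{lem:key}, $\eta\triangleq\max_{a\le j\le h}|s(j)|$ tends to zero.

\noindent\textbf{Step 2: Interpolation.}
Let $z_d\triangleq q^{d-h-1}$ and $Z(z)\triangleq\prod_{j=h+1}^{T}(1-z/z_j)$. The product formula \eqref{eq:gauss} shows that
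\[
\gn{T-d}{T-k}q^{-n(k-d)}=c_k\,z_d^{\,k-a}\prod_{j=k+1}^{T}\Bigl(1-\frac{z_d}{z_j}\Bigr),\qquad 0\le d,k\le h,
\]
with $c_k$ independent of $d$; both sides vanish if $d>k$. Therefore the ranks $a,\dots,h$ together contribute $Z(z_d)p(z_d)$ to $F(d)$, where $p$ is a polynomial of degree at most $t-1$. Next, expanding the terms of $u$ in geometric series gives $u(d)=v(z_d)$ for $d\le h$, where
\[
v(z)\triangleq\sum_{r\ge1}\frac{q^{-r(n-h)}}{1-q^{-r}}\,(z^r-z_0^r),\qquad |z|<1.
\]
With $K(z)\triangleq e^{-\lambda v(z)}/Z(z)$, equation \eqref{eq:tri} becomes
\begin{equation}\label{eq:es}
e^{s(d)}=\frac{p(z_d)}{K(z_d)}+(1+o(1))B_d,\qquad B_d\triangleq\sum_{d\le k<a}q^{(k-d)(a-k)}w_k .
\end{equation}

\begin{lemma}\label{lem:K}
Uniformly on $[0,1/q]$, we have $K=1+o(1)$. The derivative $K^{(t)}$ is $(1+o(1))\,t!$ if $m<n$, and $(1+o(1))(-\lambda)^t$ if $m\ge n$.
\end{lemma}

For $j\ge a$ we have $B_j=0$, so $K-p=O(\eta)$ at the $t$ nodes $z_a,\dots,z_h$. For $d<a$, Lagrange's formula with remainder gives, for some $\xi\in[0,1/q]$,
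\[
(K-p)(z_d)=\sum_{j=a}^{h}(K-p)(z_j)\prod_{\substack{a\le i\le h\\ i\ne j}}\frac{z_d-z_i}{z_j-z_i}+\frac{K^{(t)}(\xi)}{t!}\prod_{j=a}^{h}(z_d-z_j).
\]
Each fraction in the first product has modulus at most $2$. The last product is $(1+o(1))(-1)^tq^{-t(t+1)/2}$, so by Lemma~\ref{lem:K} the remainder is $(1+o(1))\Delta$. Thus
\begin{equation}\label{eq:main}
e^{s(d)}=1-(1+o(1))\Delta+(1+o(1))B_d+O(\eta),\qquad d<a.
\end{equation}

\noindent\textbf{Step 3: Removing the expectation.}
Let $\ell$ be the least active rank if that rank is below $a$, and let $\ell=a-1$ otherwise. Put $\rho\triangleq|\Delta|+\eta+B_\ell$. The definition of $B_d$ gives
\[
B_d\le B_\ell\quad(\ell\le d<a),\qquad B_d\le q^{(\ell-d)(a-\ell)}B_\ell\quad(d<\ell).
\]
For $d<a$, \eqref{eq:main} shows that $e^{s(d)}\ge1/2$, and hence $s(d)=O(|\Delta|+\eta+B_d)$. Now let $\ell\le k\le h$. If $d<\ell$, then $(\ell-d)(a-\ell)\le(k-d)(n-d-1)$, because $a\le n$. So every $d<k$ satisfies
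\[
s(d)=O\bigl(\rho\,q^{(k-d)(n-d-1)}\bigr).
\]
By Lemma~\ref{lem:rank}(b), the event $R_k<k$ therefore contributes $O(\rho/q)$ to \eqref{eq:KTs}. We conclude that, for $\ell\le k\le h$,
\begin{equation}\label{eq:point}
s(k)\ge-O(\rho/q),\qquad\text{and}\qquad s(k)=O(\rho/q)\ \text{ if $k$ is active}.
\end{equation}

\noindent\textbf{Step 4: Reading off the active ranks.}
By \eqref{eq:point}, $\eta=O(\rho/q)$. If $\ell$ is not active, then $B_\ell=0$. If it is active, then $F(\ell)\le1$ gives $\rho=O(1)$, so \eqref{eq:main} and \eqref{eq:point} give $B_\ell=(1+o(1))\Delta+O(\rho/q)$. In both cases $\rho=O(|\Delta|)+O(\rho/q)$, that is, $\rho=O(|\Delta|)$. Applying \eqref{eq:main} and \eqref{eq:point} also at $a-1$, where $B_{a-1}=w_{a-1}$, we obtain
\[
w_{a-1}\ge\Delta-o(|\Delta|),\qquad\text{and}\qquad B_\ell=\Delta+o(|\Delta|)\ \text{ if $\ell$ is active}.
\]
If $\Delta<0$, then $\ell$ cannot be active, since $B_\ell\ge0$. So no rank below $a$ is active. If $\Delta>0$, then $a-1$ is active, and hence so is $\ell$. The inequality $q^{a-1-\ell}w_{a-1}\le B_\ell$ now forces $\ell=a-1$ and $w_{a-1}=(1+o(1))\Delta$. This completes the proof of Theorem~\ref{thm:dist}.\hfill$\blacksquare$

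\section{Conclusions}\label{sec:conclusion}

Over a large field, the non-coherent matrix channel is almost noiseless on the subspaces of dimension at most $\min[m,n,T]$, so its capacity is the logarithm of their number, up to $o(1)$. Together with the monotonicity of the output distribution, the same fact determines the optimal input to leading order. For $n<T\le n+\min[m,n]$, the sign of an interpolation error decides whether one more dimension is used. We have not addressed the explicit estimates of $q_0$ in \cite{JMFD}, or its extensions to erasures and to two sources.

\appendices
\section{Proofs}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:rank}]
(a) Column $i+1$ lies in the span of the first $i$ columns with probability at most $q^{i-n}$, and $\sum_{i<n}q^{i-n}\le\epsilon$. (b) All $n$ rows lie in a given $d$-dimensional subspace of $\Fq^k$ with probability $q^{-n(k-d)}$, and there are $O(q^{d(k-d)})$ such subspaces.
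\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:u}]
Both sides vanish for $k=0$. Append a uniform column to a matrix with $k<n$ columns and rank $i$. The quantity $k-R_k$ increases by $1$ with probability $q^{i-n}$. The quantity $u(R_k)$ increases by $(q^{n-i}-1)^{-1}$ with probability $1-q^{i-n}$. Both expected increments equal $q^{i-n}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:K}]
Note that $Z(z)=\prod_{i=0}^{T-h-1}(1-q^{-i}z)$, and that this product is not empty. We work on the complex disc $|z|\le1/2$.

If $m<n$, then $h<n$ and $v(z)=O(1/q)$. So $K(z)\to1/(1-z)$ uniformly on the disc. If $m\ge n$, then $h=n$ and $v(z)=z+O(|z|^2+1/q)$. So $K(\zeta/\lambda)\to e^{-\zeta}$ uniformly for $|\zeta|\le1$.

By Cauchy's integral formula, in both cases the derivatives converge uniformly near the origin. Since $z$ and $\lambda z$ tend to zero uniformly for $z\in[0,1/q]$, the claims follow.
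\end{IEEEproof}

\end{document}
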